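\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1.3in,bottom=1.5in,left=1.2in,right=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\PConf}{PConf}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\lk}{lk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{Actions of homeomorphism groups of spheres on manifolds of nonzero signature}
\author{Claude}
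\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use Seifert surfaces of knots to construct faithful actions of $\Homeo(S^n)$ on Milnor's $E_8$-manifolds of dimension at least $2n+4$. These manifolds do not have the cohomology of any manifold obtained from spheres by products and coning, so they answer a problem of Lei Chen. For $n\ge3$ we also prove a structure theorem for actions of $\Homeo_0(S^n)$ on closed manifolds of every dimension. It shows that $2n+4$ is the exact threshold for nonzero signature. It also determines, up to one undecided Pontryagin class, which rational bordism classes carry a nontrivial action.
\end{abstract}
\maketitle

\section{Introduction}
Write $\Homeo_0(S^n)$ for the identity component of $\Homeo(S^n)$. Let $N$ be a closed, connected topological manifold of dimension $d$, and consider a homomorphism
\[
\rho:\Homeo_0(S^n)\to\Homeo(N).
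\]
By Chen and Mann \cite{CM}, each orbit of $\rho$ is a point or a continuous injective image of a cover of an unordered configuration space $\Conf_j(S^n)$. What remains is to understand how such orbits assemble into a manifold. Chen \cite{Chen} asked, for the homeomorphism group of any closed manifold, which $N$ carry a nontrivial action. She also asked whether every action arises by modifying a geometric one \cite[Problem 1.1]{Chen}. We study both questions for spheres, with no bound on $d$.

\para{Earlier results}
Actions of $\Homeo_0(S^1)$ on surfaces were classified in \cite{Militon, CM}. For $d<2n$, Chen \cite[Theorem 1.4]{Chen} showed that a nontrivial action is obtained from $S^n\times K_1$, where $K_1$ is a homology manifold with boundary, by collapsing the spheres over $\partial K_1$. In that range only points and spheres occur as orbits. For $d\ge 2n$ her examples are products, suspensions, and quotients of products by Bing shrinking along the diagonal.

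\para{Geometric actions}
Here is a common generalization of products and coning. Given a compact metrizable space $Q$ with closed subsets $Q_1,\dots,Q_m$, put
\[
Y(Q)=(S^n)^m\times Q/\sim,
\]
where $(x,u)\sim(x',u)$ if $x_i=x_i'$ for every $i$ with $u\notin Q_i$. The group $\Homeo(S^n)$ acts diagonally on $(S^n)^m$ and trivially on $Q$. Suppose a subgroup $\Lambda$ of the symmetric group $\Sym_m$ acts freely on $Q$ and permutes the $Q_i$ accordingly. If $Y(Q)/\Lambda$ is a manifold, we call the action on it \emph{geometric}.

An oriented manifold with a nontrivial geometric action has signature zero (Proposition \ref{geom}). Bing shrinking does not change cohomology, and neither does any collapse of acyclic sets. So signature zero persists under any chain of such modifications, performed in either direction.

\medskip
Let $s\ge4$ be even and let $B$ be an even unimodular lattice. There is a compact, parallelizable, $(s-1)$-connected $2s$-manifold with intersection form $B$ whose boundary is a homotopy sphere, and it is unique up to diffeomorphism \cite{Wall}. Coning off its boundary gives a closed manifold $N_B^{2s}$. For $B=E_8$ this is Milnor's manifold, of signature $8$.

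\begin{thm}\label{main}
For every even $s\ge4$, every even unimodular lattice $B$ and every $1\le n\le s-2$, the group $\Homeo(S^n)$ acts faithfully on $N_B^{2s}$.
\end{thm}

Thus there are actions that do not come from geometric ones by shrinking, or by any other modification that preserves cohomology. The next theorem shows that the bound on $n$ is optimal when $\sign B\neq0$. It also shows that Theorem \ref{main} accounts for almost all Pontryagin numbers that can occur.

\begin{thm}\label{numbers}
Let $n\ge3$. All manifolds below are closed and oriented.
\begin{enumerate}
\item $\Homeo_0(S^n)$ acts nontrivially on some connected $d$-manifold of nonzero signature if and only if $4\mid d$ and $d\ge 2n+4$.
\item If $\Homeo_0(S^n)$ acts nontrivially on a connected manifold $N$, then $p_{i_1}\cdots p_{i_r}[N]=0$ whenever $4i_a<2n$ for all $a$.
\item Let $N'$ have dimension $d\ge 2n+4$, and suppose that $p_{i_1}\cdots p_{i_r}[N']=0$ whenever $4i_a<2n+4$ for all $a$. Then $\Homeo(S^n)$ acts faithfully on a connected $d$-manifold whose Pontryagin numbers are those of a positive multiple of $N'$.
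\end{enumerate}
\end{thm}

The obstructions come from the following structure theorem. We write $\PConf_j$ for the space of ordered configurations of $j$ distinct points.

\begin{thm}\label{structure}
Let $n\ge3$ and let $\rho:\Homeo_0(S^n)\to\Homeo(N)$ be nontrivial. There is an integer $m\geq 1$ with $mn\le d$ such that the following hold.
\begin{enumerate}
\item $\rho$ extends to a continuous action of the monoid of all continuous maps $S^n\to S^n$.
\item Each orbit is a point or a continuous injective image of $\PConf_j(S^n)$ with $j\le m$. The orbits with $j=m$ fill an open dense set $N_m$.
\item There is an equivariant surjection $Y(Q)/\Sym_m\to N$ that is one-to-one over $N_m$. Here $Q$ is a compact $\Sym_m$-space, $\Sym_m$ acts freely on $K=Q-\bigcup Q_i$, and $K\times\RR^{mn}$ is a $d$-manifold.
\item Each component of the global fixed point set is an $\FF_2$-homology manifold of dimension $d-m(n+1)$.
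\end{enumerate}
\end{thm}

\begin{rem}
\begin{itemize}
\item By Theorem \ref{structure}(3), every action is a quotient of a product-and-cone model, although the model need not be a manifold. By Theorem \ref{main}, the collapsed sets cannot always be taken acyclic with the model geometric. This is our answer to Chen's problem for spheres. We do not give a list of all possible collapses.
\item Parts (2) and (3) of Theorem \ref{numbers} differ by the single class $p_i$ with $2n\le 4i<2n+4$. Part (1) decides the number $p_i[N]$. We have not decided the other numbers that involve $p_i$ and no higher class.
\item The hypothesis $n\ge3$ is needed. The group $\Homeo(S^2)$ acts on the symmetric square $\mathbb{CP}^2$ of $S^2$, which has signature $1$ and an unordered configuration space as an orbit.
\item When $\sign B$ is nonzero and sufficiently divisible, $N_B^{2s}$ is a smooth spin manifold with nonzero $\hat A$-genus. It then has no nontrivial smooth circle action \cite{AH}, although $\Homeo(S^{s-2})$ acts on it.
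\end{itemize}
\end{rem}

\para{Ideas of the proofs}
We start with a geometric action with $m=2$ and $Q=D^4$, whose two faces meet along a surface containing a Seifert surface. The diagonal of $S^n\times S^n$, taken over the cone on a spine of the Seifert surface, gives an invariant set. Its intersection form is the symmetrized Seifert form. If this form is unimodular, the set can be collapsed to a point and the result is still a manifold.

The link between knots and actions of the \emph{orthogonal} group is classical \cite{Janich, HM, Br73}, and it gives $O(n+1)$-actions on Milnor manifolds. What is new here is that the whole homeomorphism group acts.

For Theorem \ref{structure} we extend the shrinking argument of \cite{CM, Chen} to colliding points. This presents $N$ as the value on $S^n$ of a functor of finite degree, in the spirit of Shchepin \cite{Sh}. We then apply local Smith theory, as Chen does, and Borel's formula, as in the Hsiangs' work on orthogonal groups \cite{HH}.

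\para{Notation} We put $M=S^n$ and $G=\Homeo_0(M)$. Cohomology is \v{C}ech cohomology, and homology manifolds are the generalized manifolds of \cite{Borel}. Pontryagin classes are rational. For topological manifolds they are homeomorphism invariants and satisfy the signature theorem \cite{KS}.

\section{The proof of Theorem \ref{main}}
Let $n\ge2$ and $s=n+2$. Let $D=D^{n+1}$, so that $M=\partial D$. A homeomorphism $g$ of $M$ acts on $D$ by $\hat g(tx)=t\,g(x)$. We give $D$ the PL structure of a cube. The sets below are polyhedra, although the action is not PL.

\para{The data attached to a knot}
Let $Q=D^4$, and let $\Sigma\subset\partial Q$ be a connected PL Seifert surface of a knot. Let $Q_1=\Sigma\times[0,1]\subset\partial Q$ be a thickening of $\Sigma=\Sigma\times\{0\}$. Let $Q_2$ be the closure of $\partial Q-Q_1$, and let $H=Q_1\cap Q_2$. Choose a graph $\Gamma\subset\Int\Sigma\subset H$ onto which $\Sigma$ deformation retracts. Let $c\Gamma\subset Q$ be its cone from the center of $Q$.

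Put $L=H_1(\Gamma)=H_1(Q_1)$. Linking numbers identify $H_1(Q_2)$ with the dual lattice $L^*$. The inclusion $\Gamma\subset Q_2$ sends $a\in L$ to $\theta(\cdot,a)\in L^*$, where $\theta$ is the Seifert form of $\Sigma$.

Define two subsets of $D\times D\times Q$:
\begin{align*}
Z&=(M\times M\times Q)\cup(D\times M\times Q_1)\cup(M\times D\times Q_2)\cup(D\times D\times H),\\
C&=(\Delta_M\times c\Gamma)\cup(\Delta_D\times\Gamma).
\end{align*}
Here $\Delta_M\subset M\times M$ and $\Delta_D\subset D\times D$ are the diagonals. We have $C\subset Z$, and both sets are invariant under the action $g(z_1,z_2,u)=(\hat gz_1,\hat gz_2,u)$ of $\Homeo(M)$.

\begin{lem}\label{Z}
$Z$ is a closed, $(s-1)$-connected PL $2s$-manifold that is bicollared in $S^{2s+1}$. There is an identification $H_s(Z)=L\oplus L^*$ under which the intersection form is
\[
(a,f)\cdot(b,h)=h(a)+(-1)^sf(b).
\]
\end{lem}
\begin{proof}
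The sphere $\partial(D\times D\times Q)=S^{2s+1}$ is the union of the codimension zero PL submanifolds
\[
W_1=(D\times M\times Q)\cup(D\times D\times Q_2),\qquad W_2=(M\times D\times Q)\cup(D\times D\times Q_1).
\]
Their intersection is their common boundary $Z$. So $Z$ is a bicollared closed PL manifold. It is simply connected, since it is obtained from $M\times M\times Q$ by attaching cells of dimension at least $3$.

Give $D$ the cell structure $v\cup e^n\cup e^{n+1}$. Its chain complex is the direct sum of $\ZZ v$ and $\ZZ e^{n+1}\to\ZZ e^n$. Hence the cellular chain complex of $Z$ splits into four summands, as is usual for polyhedral products \cite{BBCG}:
\[
H_t(Z)=H_t(Q)\oplus H_{t-n}(Q,Q_1)\oplus H_{t-n}(Q,Q_2)\oplus H_{t-2n}(Q,\partial Q).
\]
Each $Q_i$ is connected and has $H_2(Q_i)=0$. So $Z$ is $(s-1)$-connected, and
\[
H_s(Z)=H_2(Q,Q_1)\oplus H_2(Q,Q_2)=L\oplus L^*.
\]
The two summands are represented by the cycles
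\[
A_1(\sigma)=\partial(D\times\{v\}\times\sigma),\qquad A_2(\tau)=\partial(\{v\}\times D\times\tau).
\]
Here $\sigma$ and $\tau$ are $2$-chains of $Q$ that meet $\partial Q$ only in their boundaries, which lie in $\Int Q_1$ and $\Int Q_2$ respectively.

Moving $v$ within $M$ makes any two cycles of the same type disjoint. So both summands are isotropic. If $\sigma$ and $\tau$ are transverse, then $A_1(\sigma)$ and $A_2(\tau)$ meet transversely at the points $(v,v,u)$ with $u\in\sigma\cap\tau$. For a suitable orientation of $Z$ this gives $A_1(\sigma)\cdot A_2(\tau)=\lk(\partial\sigma,\partial\tau)$. The formula follows by $(-1)^s$-symmetry.
\end{proof}

\begin{lem}\label{C}
$C$ is an $s$-dimensional polyhedron with the homotopy type of a wedge of $s$-spheres, and $H_s(C)=L$. The inclusion $C\subset Z$ sends $a$ to $(a,\theta(\cdot,a))$. The intersection form of $Z$ therefore restricts to
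\[
\lambda(a,b)=\theta(a,b)+(-1)^s\theta(b,a).
\]
\end{lem}
\begin{proof}
We have $C\cong(M\times c\Gamma)\cup(D\times\Gamma)$, which is the join $M*\Gamma$. This proves the first sentence. The class of $a$ is represented by $\partial(\Delta_D\times ca)$, where $ca$ is the cone on the cycle $a$.

The component in $H_2(Q,Q_i)$ of a class in $H_s(Z)$ is its image under the projection
\[
Z\to(M\times Q)\cup(D\times Q_i),\qquad (z_1,z_2,u)\mapsto(z_i,u).
\]
For both $i=1$ and $i=2$, our cycle projects to $\partial(D\times ca)$. This corresponds to the image of $a$ in $H_1(Q_i)$. The two components are therefore $a$ and $\theta(\cdot,a)$, and Lemma \ref{Z} gives the formula for $\lambda$.
\end{proof}

\begin{prop}\label{collapse}
If $\lambda$ is unimodular, then $N=Z/C$ is a closed manifold with a faithful action of $\Homeo(S^n)$. If moreover $s$ is even, then $N\cong N^{2s}_\lambda$.
\end{prop}
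\begin{proof}
The action descends to $N$ because $C$ is compact and invariant. It is faithful on $M\times M\times\{u\}$ for $u\in\Int Q-c\Gamma$.

Let $R$ be a regular neighborhood of $C$ in $Z$; it need not be invariant. Since $C$ is simply connected and has codimension $s\geq4$, the boundary $\partial R$ is simply connected. The reduced homology of $R$ is concentrated in degree $s$, and its intersection form $\lambda$ is unimodular. Hence $\partial R$ is a homotopy sphere. Its dimension is at least $7$, so it is a sphere \cite{RS}. Since $R-C\cong\partial R\times(0,1]$, the quotient $R/C$ is a ball. Thus $N$ is a manifold, obtained from $P=Z-\Int R$ by coning off the boundary.

The manifold $P$ is $(s-1)$-connected, and $H_s(P)$ is the orthogonal complement of $H_s(C)$ in $H_s(Z)$. By Lemmas \ref{Z} and \ref{C},
\begin{equation}\label{perp}
H_s(P)=\{(b,-(-1)^s\theta(b,\cdot)) : b\in L\},
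\end{equation}
and the intersection form on this lattice is $-\lambda$.

Finally, $P\times[0,1]$ is a codimension zero PL submanifold of $S^{2s+1}$. By the Cairns--Hirsch theorem \cite{HiM}, $P$ has a stably parallelizable smoothing. This smoothing is parallelizable because $\partial P\neq\emptyset$. For even $s$, Wall's uniqueness theorem \cite{Wall} now identifies $N$, with its orientation reversed, with $N_\lambda^{2s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First let $n=s-2$. Modulo $2$, the form $B$ is nondegenerate and alternating, so it has a symplectic basis. This basis lifts to a basis of the lattice. In the lifted basis $B\equiv J \pmod 2$, where $J$ is the standard skew-symmetric unimodular matrix. The integer matrix $V=(B+J)/2$ satisfies
\[
V-V^T=J,\qquad V+V^T=B.
\]
By Seifert's theorem \cite{Seifert}, every integer matrix with $V-V^T=J$ is the Seifert matrix of a surface bounded by a knot in $S^3$. Proposition \ref{collapse} applied to this surface gives the action.

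Now let $n<s-2$. Extend $\hat g$ radially to $\RR^{n+1}$. Then $\hat g\times\mathrm{id}$ preserves the norm on $\RR^{n+1}\times\RR^{s-2-n}$. This embeds $\Homeo(S^n)$ in $\Homeo(S^{s-2})$, and we restrict the action just constructed.
\end{proof}

We record one feature of these actions for later use. A disc in $H-\Gamma$ gives an open subset $\Int D\times\Int D\times\RR^2$ of $N$. So for every $n\le s-2$ there is an invariant open set of the form
\begin{equation}\label{chart}
\RR^{n+1}\times\RR^{n+1}\times\RR^{2s-2n-2},\quad\text{on which $g$ acts as }\hat g\times\hat g\times\mathrm{id}.
\end{equation}

\begin{rem}
The standard Seifert surface of the $(3,5)$ torus knot gives Milnor's manifold. For odd $s$, the form $\lambda$ is unimodular for every knot, so every knot gives an action.

For odd $s\neq 7$, the Kervaire form of $Z$ is $x\mapsto\lk(x,x^+) \bmod 2$, where $x^+$ is a push-off of $x$ in $S^{2s+1}$ \cite{Levine}. It vanishes on $L$ and on $L^*$, because $A_1(\sigma)$ bounds in $W_1$ and $A_2(\tau)$ bounds in $W_2$. On the lattice \eqref{perp} it therefore equals $\theta(b,b)\bmod 2$. So the Kervaire invariant of $N$ is the Arf invariant of the knot, and the trefoil gives an action of $\Homeo(S^{s-2})$ on the Kervaire manifold of dimension $2s$.
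\end{rem}

\section{The proof of Theorem \ref{structure}}
From now on $n\ge3$, and $G$ acts nontrivially on $N$. The action is continuous by \cite{Mann}. We use two further results.

\begin{thm}[Orbit classification {\cite[\S\S2--3]{CM}}]\label{OCT}
For each $y\in N$ there is a finite set $S\subset M$ with $n|S|\le d$ such that the stabilizer of $y$ lies between the setwise stabilizer of $S$ and its identity component.
\end{thm}

\begin{thm}[Local Smith theory {\cite[Chapters V and XIII]{Borel}}]\label{LST}
Let $\ell$ be a prime, and let a finite $\ell$-group $A$ act on an $\FF_\ell$-homology manifold $T$. Then each component of $\Fix(A)$ is an $\FF_\ell$-homology manifold. Suppose also that $A$ is elementary abelian and $y\in\Fix(A)$. For $A'\le A$, let $d(A')$ be the dimension of $\Fix(A')$ at $y$. Then Borel's formula holds:
\[
d(1)-d(A)=\sum_{[A:A']=\ell}\bigl(d(A')-d(A)\bigr).
\]
\end{thm}

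We call the set $S$ in Theorem \ref{OCT} the \emph{support} of $y$, and denote it by $\supp y$. The orbit map $G\to\PConf_j(M)$ is a fiber bundle \cite[\S2]{CM}, and its base is simply connected because $n\geq3$. So the pointwise stabilizer of a finite set $T\subset M$ is connected. It follows that this group fixes $y$ if and only if $\supp y\subset T$.

Let $m\geq1$ be the largest size of a support. Let $N_j$ be the set of points whose support has size $j$. For $A\subset M$, put $N(A)=\{y:\supp y\subset A\}$.

\para{Colliding points}
Let $\EE_j$ be the space of continuous $G$-equivariant maps $M^j\to N$, with the uniform topology. We regard $x\in M^j$ as a map $\{1,\dots,j\}\to M$ and write $|x|$ for its image. Equivariance gives $\supp\phi(x)\subset|x|$ for every $\phi\in\EE_j$.

\begin{prop}[Shrinking property]\label{shrinking}
The space $\EE_j$ is compact. For each $x\in\PConf_j(M)$, the map $\phi\mapsto\phi(x)$ is a bijection $\EE_j\to N(|x|)$.
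\end{prop}
\begin{proof}
For $y\in N(|x|)$, the rule $gx\mapsto gy$ defines an equivariant map $\phi_y:\PConf_j(M)\to N$. We show that all the maps $\phi_y$ have a common modulus of uniform continuity.

Given $\varepsilon>0$, choose $\delta>0$ such that every $g\in G$ within $\delta$ of the identity moves the points of $N$ by at most $\varepsilon$. Let $z,z'\in\PConf_j(M)$ be such that, for each $i$, both $z_i$ and $z_i'$ lie in an open ball $B_i$ of diameter less than $\delta/2j$. These balls may overlap. Choose $z''\in\prod B_i$ with distinct entries, none of which lies in $|z|\cup|z'|$.

A ball with finitely many points removed is connected. So we can move $z$ to $z''$, and then $z''$ to $z'$, one entry at a time. This uses $2j$ elements of $G$, each supported in some $B_i$. Their product is within $\delta$ of the identity. Hence $\phi_y(z)$ and $\phi_y(z')$ are at most $\varepsilon$ apart.

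Therefore $\phi_y$ extends uniquely to an element of $\EE_j$, and every element of $\EE_j$ arises in this way. Compactness follows from the Arzel\`a--Ascoli theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}(1)]
For a continuous map $f:M\to M$, define
\begin{equation}\label{monoid}
f\cdot\phi(x)=\phi(f\circ x),\qquad \phi\in\EE_j,\ x\in M^j.
\end{equation}
To see that this is well defined, suppose that $\phi(x)=\psi(x')$ with $\psi\in\EE_{j'}$. Choose $w\in\PConf_l(M)$ with $|w|=|x|\cup|x'|$, and write $x=w\circ\alpha$ and $x'=w\circ\beta$. The maps $z\mapsto\phi(z\circ\alpha)$ and $z\mapsto\psi(z\circ\beta)$ lie in $\EE_l$ and agree at $w$. By Proposition \ref{shrinking} they agree everywhere, in particular at $f\circ w$.

Formula \eqref{monoid} defines a monoid action extending $\rho$. It is continuous because evaluation $M^m\times\EE_m\to N$ is a surjection of compact Hausdorff spaces.
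\end{proof}

Let $\phi\in\EE_j$ and $x\in\PConf_j(M)$. By transitivity, the set $I$ of indices $i$ with $x_i\in\supp\phi(x)$ does not depend on $x$. By Proposition \ref{shrinking}, $\phi$ factors through $M^I$. So $I$ is exactly the set of coordinates on which $\phi$ depends. Let $K_j\subset\EE_j$ be the open set of maps that depend on all $j$ coordinates.

The image of the compact space $M^j\times\EE_j$ is $N_0\cup\dots\cup N_j$, so this union is closed. The preimage of $N_j$ is $\PConf_j(M)\times K_j$, and the fibers over $N_j$ are the $\Sym_j$-orbits. Hence
\begin{equation}\label{stratum}
N_j\cong(\PConf_j(M)\times K_j)/\Sym_j .
\end{equation}

For nonempty closed $A\subset M$, the set $N(A)$ is the image of $A^m\times\EE_m$, so it is compact. For $a\in M$, the constant map with value $a$ retracts $N$ onto $N(\{a\})$. So $N(\{a\})$ is connected. If $A$ is path connected and contains $a$, then any $\phi(x)$ with $x\in A^m$ is joined in $N(A)$ to $\phi(a,\dots,a)$. Thus \emph{$N(A)$ is connected whenever $A$ is nonempty and path connected}.

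\para{Stabilizers are pure}
The next lemma is where Smith theory enters.

\begin{lem}\label{free}
The group $\Sym_j$ acts freely on $K_j$. Consequently, a homeomorphism $g$ of $M$ fixes $y\in N$ if and only if it fixes $\supp y$ pointwise.
\end{lem}
\begin{proof}
Suppose that a permutation $\sigma$ of prime order $\ell$ fixes $\phi\in K_j$. Let $A=S^{n-2}\subset M$, which is connected since $n\ge3$. Let $h$ be a rotation about $A$ whose order is a power of $\ell$ greater than $m$. Let $g$ be a power of $h$ of order $\ell$. An $h$-invariant set with at most $m$ points lies in $A$. So, taking fixed sets in $N$,
\[
N(A)=\Fix(h)\subset\Fix(g).
\]
By Theorem \ref{LST}, $N(A)$ is a connected $\FF_\ell$-homology manifold. So is the component $P$ of $\Fix(g)$ that contains it.

Choose $y\in N_m\cap N(A)$, and surround the points of $\supp y$ by disjoint $g$-invariant balls. The set $N_m$ is open. By \eqref{stratum}, a point near $y$ has exactly one support point in each ball. If such a point is fixed by $g$, its support lies in $A$. So $P$ and $N(A)$ agree near $y$, and they have the same dimension. By invariance of domain for homology manifolds \cite[V.16]{Bredon}, $N(A)$ is open in $P$. It is also closed, so $N(A)=P$.

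Now consider
\[
T=\{x\in M^j: g\circ x=x\circ\sigma\}.
\]
This set is a product of one copy of $M$ for each $\ell$-cycle of $\sigma$ and one copy of $A$ for each fixed index. So it is connected. For $x\in T$ we have $g\phi(x)=\phi(x\circ\sigma)=\phi(x)$, so $\phi(T)\subset\Fix(g)$. Since $T$ meets $A^j$, the set $\phi(T)$ meets $P$, and hence $\phi(T)\subset P=N(A)$. But $T$ contains a configuration $x$ of distinct points with $|x|\not\subset A$, and $\supp\phi(x)=|x|$. This contradiction proves freeness.

For the second claim, write $y=\phi(x)$ with $\phi\in K_j$ and $x\in\PConf_j(M)$. If $g\circ x=x$, then $gy=y$ by \eqref{monoid}. Conversely, if $gy=y$, then $g\circ x=x\circ\sigma$ for some $\sigma\in\Sym_j$. Proposition \ref{shrinking} shows that $\sigma$ fixes $\phi$, so $\sigma=1$.
\end{proof}

Let $\tau$ be the reflection of $M$ in the equator $S^{n-1}$. It acts on $N$ by part (1).

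\begin{proof}[Proof of Theorem \ref{structure}(2)--(4)]
The description of the orbits follows from Lemma \ref{free}. By the same lemma, $\Fix(\tau)=N(S^{n-1})$. This set is connected, so by Theorem \ref{LST} it is an $\FF_2$-homology manifold of a single dimension.

Let $O\subset N$ be a nonempty invariant open set, and let $j$ be the largest size of a support in $O$. Then $O\cap N_j$ is open in $N$, and it meets $\Fix(\tau)$. By \eqref{stratum}, near a point of this intersection the pair $(N,\Fix(\tau))$ has the form
\[
(\RR^{jn}\times K',\ \RR^{j(n-1)}\times K').
\]
So $\Fix(\tau)$ has dimension $d-j$. Taking $O=N$ shows that this dimension is $d-m$. Hence $j=m$ for every $O$, and $N_m$ is dense. This proves (2).

For (3), let $Q$ be the closure of $K=K_m$ in $\EE_m$. Let $Q_i\subset Q$ consist of the maps that are independent of the $i$th coordinate. Evaluation induces an equivariant map $Y(Q)/\Sym_m\to N$. By \eqref{stratum} it is one-to-one over $N_m$, and $K\times\RR^{mn}$ is a $d$-manifold. Its image is compact and dense, so it is onto. The action on $K$ is free by Lemma \ref{free}.

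For (4), let $A=(\ZZ/2)^{n+1}$ be the diagonal subgroup of $O(n+1)$. It has no fixed point on $M$. By Lemma \ref{free}, its fixed set in $N$ is the global fixed point set $F$. Let $y\in F$, and let $f$ be the dimension of $F$ at $y$.

A subgroup of index two in $A$ has a fixed point on $M$ only if it is the stabilizer $A_i$ of a coordinate vector. Every other such subgroup has fixed set $F$ in $N$. The $A_i$ are conjugate under permutation matrices, which fix $y$. So their fixed sets have a common dimension $f+c$ at $y$. Borel's formula for the actions of $A$ on $N$ and on $\Fix(\tau)$ gives
\[
d-f=(n+1)c,\qquad d-m-f=nc.
\]
Hence $c=m$ and $f=d-m(n+1)$.
\end{proof}

\section{The proof of Theorem \ref{numbers}}
We first justify the statement about geometric actions made in the introduction.

\begin{prop}\label{geom}
A closed, connected, oriented manifold with a nontrivial geometric action has vanishing Pontryagin numbers and signature.
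\end{prop}
\begin{proof}
The manifold $Y(Q)/\Lambda$ is finitely covered by a component of $Y(Q)$, so we may assume that $Q$ is connected and $\Lambda=1$. Since the action is nontrivial, $Q_i\neq Q$ for some $i$. Reflecting the $i$th sphere alone defines a homeomorphism of $Y(Q)$. The open set over $Q-Q_i$ is a product with this sphere as a factor, so the homeomorphism reverses orientation. Hence all Pontryagin numbers vanish. They are multiplicative in finite covers and determine the signature.
\end{proof}

For a general action we can only reflect all coordinates at once. This still controls the cohomology below degree $2n$. Choose a point $\infty\in M$ fixed by $\tau$. Let $c:N\to N$ be induced by the constant map with value $\infty$. It is a retraction onto $X=N(\{\infty\})$.

\begin{lem}\label{weight}
If $t<2n$ and $\xi\in H^t(N;\QQ)$ is $\tau$-invariant, then $\xi=c^*\xi$.
\end{lem}
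\begin{proof}
Call a locally compact space $T$ with an involution \emph{odd} if $H^t_c(T;\QQ)$ has no nonzero invariant class for $t<2n$. For a closed invariant subset $T'\subset T$ that is odd, the long exact sequence shows that $T$ is odd if and only if $T-T'$ is. Oddness is also preserved by products with spaces carrying the trivial involution, and by quotients by finite groups commuting with the involution.

Identify $M-\{\infty\}$ with $\RR^n$. The space $(\RR^n)^j$ is odd for every $j\ge1$. Indeed, $\tau$ reverses orientation for $j=1$, and for $j\ge2$ there is no compactly supported cohomology below degree $2n$. The fat diagonal of $(\RR^n)^j$ is stratified by copies of $\PConf_i(\RR^n)$ with $1\le i<j$. By induction, $\PConf_j(\RR^n)$ is odd for every $j\geq1$.

Let $X_j\subset N$ be the set of points with at most $j$ support points other than $\infty$. Then $X_0=X$ and $X_m=N$. The set $X_j$ is the image of $M^j\times\EE_{j+1}$ under $(x,\phi)\mapsto\phi(x,\infty)$, so it is compact. As in \eqref{stratum},
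\[
X_j-X_{j-1}\cong(\PConf_j(\RR^n)\times L_j)/\Sym_j ,
\]
where $L_j\subset\EE_{j+1}$ is the open set of maps that depend on each of the first $j$ coordinates. By \eqref{monoid}, $\tau$ acts only on the first factor. So each $X_j-X_{j-1}$ is odd, and hence $N-X$ is odd.

It follows that restriction to $X$ is injective on invariant classes of degree less than $2n$. The class $c^*\xi$ is invariant because $c\circ\tau=c$, and it has the same restriction to $X$ as $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{numbers}(2)]
Pontryagin classes are invariant under the homeomorphism $\tau$. By Lemma \ref{weight}, $p_i=c^*p_i$ for $4i<2n$. So any product of such classes lies in the image of $c^*$. The map $c$ is not surjective, so $c^*$ vanishes on $H^d(N;\QQ)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{numbers}(3)]
Put $E^4=\mathbb{CP}^2$ and $E^{4i}=N^{4i}_{E_8}$ for $i\ge2$. The only nonzero Pontryagin class of $E^{4i}$ of positive degree is $p_i$. For a partition $I$ of $d/4$, let $E^I$ be the product of the $E^{4i}$ over the parts $i$ of $I$. Then $p_I[E^I]\ne0$, and $p_J[E^I]=0$ unless $I$ refines $J$.

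Call a partition \emph{large} if it has a part $i$ with $4i\geq2n+4$. A partition that is refined by a large one is large. By triangularity, the Pontryagin numbers of the $E^I$ with $I$ large span all rational vectors $(p_J)$ that vanish on the partitions that are not large. So a positive multiple of $N'$ has the Pontryagin numbers of a finite sum of manifolds $\pm E^I$ with $I$ large. We may take this sum to be nonempty. (If $4\nmid d$, there is nothing to match, and we use the suspension action on $S^d$.)

By Theorem \ref{main}, $\Homeo(S^n)$ acts faithfully on each such $E^I$ through one factor. By \eqref{chart}, there is an invariant chart $\RR^{n+1}\times\RR^{n+1}\times\RR^{d-2n-2}$ with the action $\hat g\times\hat g\times\mathrm{id}$. Round balls centered on the last factor are invariant. Reflection in the last coordinate is equivariant and reverses orientation. So we can form the connected sum of the $\pm E^I$ equivariantly.
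\end{proof}

For part (1) we need a fact about circle actions that is well known in the smooth category. We include a proof for topological actions.

\begin{lem}\label{circle}
Let $S^1$ act on a closed, connected, oriented manifold $N$ of dimension $4l>0$, freely outside a finite set $F$ of fixed points. Then $\sign N=0$.
\end{lem}
\begin{proof}
We use integral equivariant cohomology, with $H^*(BS^1)=\ZZ[u]$. The quotient $(N-F)/S^1$ has cohomological dimension $4l-1$. So the two maps
\[
H^t_{S^1}(N,N-F)\to H^t_{S^1}(N)\to H^t_{S^1}(F)
\]
are isomorphisms for $t>4l$. The first group is a free $\ZZ[u]$-module on the Thom classes $\Theta_y$, $y\in F$. These have degree $4l$ and integral $1$ over $N$. It follows that $\Theta_y$ restricts to $\epsilon_yu^{2l}$ at $y$, with $\epsilon_y=\pm1$. Therefore
\[
\Theta_y^2=\epsilon_yu^{2l}\Theta_y,\qquad \Theta_y\Theta_{y'}=0\ \ (y\ne y'),\qquad u^{2l+1}=\sum_y\epsilon_y\,u\,\Theta_y .
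\]
Integrating the last identity over $N$ gives $\sum\epsilon_y=0$.

Let $j>2l$ be even, and let $T=(N\times S^{2j+1})/S^1$. This is a bundle over $\mathbb{CP}^j$ with fiber $N$, so $\sign T=\sign N$ by \cite{CHS}. The middle cohomology of $T$ is $H_{S^1}^{2l+j}(N)$, which has the basis $u^{j/2-l}\Theta_y$. In this basis the intersection form is diagonal with entries $\epsilon_y$. Hence $\sign N=\sum\epsilon_y=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{numbers}(1)]
If $4\mid d$ and $d\geq 2n+4$, then Theorem \ref{main} gives an action on $N^d_{E_8}$.

Conversely, suppose that $G$ acts nontrivially on $N$, with $\sign N\ne0$ and $d<2n+4$. Then $4\mid d$. By \eqref{stratum}, $\tau$ acts on $N$ with degree $(-1)^m$, so $m$ is even. Since $mn\le d<4n$, we have $m=2$. So $d=2n$ or $d=2n+2$.

Suppose that $d=2n$, so that $n$ is even. Choose $\phi\in K_2$. By Lemma \ref{free}, the map $\phi:S^n\times S^n\to N$ is injective off the diagonal. It sends the diagonal outside $N_2$ and everything else into $N_2$. So $\phi$ has degree $\pm1$. The intersection form of $N$ is then, up to sign, a unimodular sublattice of that of $S^n\times S^n$. The latter is the even hyperbolic plane, whose only unimodular sublattices are $0$ and itself. Hence $\sign N=0$, a contradiction.

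Suppose that $d=2n+2$, so that $n$ is odd. The Hopf action of $S^1$ on $S^n$ is free. By Lemma \ref{free}, this circle acts freely on $N$ outside the global fixed point set $F$. By Theorem \ref{structure}(4), $F$ is a compact homology manifold of dimension $0$, so it is finite. Lemma \ref{circle} gives $\sign N=0$, again a contradiction.
\end{proof}

\end{document}
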